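\documentclass[12pt,leqno,a4paper]{amsart}
\usepackage{amssymb,enumerate}
\newcommand{\FF}{{\mathbb{F}}}
\newcommand{\bbA}{{\mathbb{A}}}
\newcommand{\cE}{{\mathcal{E}}}
\newcommand{\cH}{{\mathcal{H}}}
\newcommand{\Irr}{{\operatorname{Irr}}}
\newcommand{\Syl}{{\operatorname{Syl}}}
\newcommand{\Hom}{{\operatorname{Hom}}}
\newcommand{\cd}{{\operatorname{cd}}}
\newcommand{\tM}{{\tilde M}}
\newcommand{\tO}{{\tilde\Omega}}
\let\la=\lambda
\let\om=\omega

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}

\begin{document}

\title[Projective heights and Sylow character degrees]{Projective heights and
the character degrees of Sylow subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
For every prime $p$, we show that the character table of a finite group does
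not determine the character degrees of its Sylow $p$-subgroups, nor their class
number. We also show that, up to a common shift, the heights in a block over a
central character and the corresponding degrees of its defect group are related
only by their minima.
\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

Let $P$ be a Sylow $p$-subgroup of a finite group $G$. Brauer's Problem~12
\cite{Br} asks how much about $P$ can be read off from the character table
of $G$. By his Height Zero Conjecture, now a theorem \cite{KM13,MNST,Ru}, the
table decides whether $P$ has a non-linear irreducible character. The
Eaton--Moret\'o conjecture \cite{EM} predicts that it also gives the smallest
degree of such a character, and this is known for $p$-solvable groups
\cite{Na24,LWZZ}. It is natural to hope that the table determines the whole set
$\cd(P)$ of irreducible character degrees of $P$. Our main result shows that
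it does not. We write $b(P)=\max\cd(P)$, and $k(P)$ for the number of conjugacy
classes of~$P$.

\begin{thmA}
 Let $p$ be a prime and $t\ge1$. There exist an integer $n$ and solvable groups
 $G_0,\ldots,G_t$ with the same character table whose Sylow $p$-subgroups
 $P_0,\ldots,P_t$ satisfy
 $$b(P_0)=p^n,\qquad \cd(P_j)=\cd(P_0)\cup\{p^{n+1},\ldots,p^{n+j}\}
   \quad(1\le j\le t),$$
 and $k(P_0)>k(P_1)>\cdots>k(P_t)$. Each $G_j$ has a single $p$-block, of
 largest height~$n$. If $p$ is odd, the groups also have the same power maps.
\end{thmA}

The character table is known to detect whether $|P:P'|=p^2$, whether
$|P:Z(P)|=p^2$ \cite{NS}, and whether $P$ has maximal class or is minimal
non-abelian \cite{MS}. In the other direction, Mattarei \cite{Ma} showed that
it does not determine the derived length of $P$, but this failure occurs
already for $G=P$. The situation in Theorem~A is different. If $G$ is
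$p$-solvable of $p$-length~1, then $\cd(P)$ is the set of $p$-parts of the
character degrees of $G/O_{p'}(G)$, so it is determined by the table. Our
groups have $p$-length~2.

We arrive at Theorem~A through projective characters. Let $B$ be a $p$-block of
$G$ with defect group $D$, let $Z$ be a central $p$-subgroup of $G$, and for
$\la\in\Irr(Z)$ let $\Irr(B|\la)$ consist of the irreducible characters of $B$
over $\la$. Malle and Navarro \cite{MN} conjectured that these all have height
zero precisely when $\la$ extends to $D$ and $D/Z$ is abelian. Sambale
\cite{Sa} deduced this from the Height Zero Conjecture. Malle and Navarro also
considered the two conditions that the height is constant on $\Irr(B|\la)$,
and that the degree is constant on $\Irr(D|\la)$. They observed that the second
does not imply the first for the double cover of the alternating group of
degree~8. We determine, up to a common shift, all pairs of sets of heights and
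degrees that can occur. The two sets always have corresponding minima
(Proposition~\ref{prop:min}), and there is no other restriction:

\begin{thmB}
 Let $p$ be a prime, and let $\cH$ and $\cE$ be finite sets of non-negative
 integers, both containing~$0$. For every sufficiently large $n$ there is a
 solvable group $G$ with a single $p$-block $B$, with defect group $D$, and a
 central subgroup $Z$ of order~$p$ such that for all $1\ne\la\in\Irr(Z)$:
 \begin{enumerate}
  \item[\rm(a)] the set of heights in $\Irr(B|\la)$ is $\{n+h\mid h\in\cH\}$;
  \item[\rm(b)] the set of degrees in $\Irr(D|\la)$ is
   $\{p^{n+e}\mid e\in\cE\}$.
 \end{enumerate}
 Moreover, $p^n$ divides no irreducible character degree of $G/Z$ or of $D/Z$.
\end{thmB}

Thus neither of the two conditions implies the other, for any prime. Also, when
$\la$ does not extend to $D$, a projective Eaton--Moret\'o statement cannot go
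beyond the smallest height. The shift by $n$ cannot be omitted, by Sambale's
result.

Our groups $P_j$ all have the same abelianisation, so they do not settle whether
the character table determines $|P:P'|$ (see \cite{NS}). We also leave open
whether the power maps can be made to agree when $p=2$.

\medskip
Section~\ref{sec:affine} contains our main tool, which turns certain non-linear
group actions into affine ones without changing the point stabilisers. We use
it to prove Theorem~B in Section~\ref{sec:heights} and Theorem~A in
Section~\ref{sec:tables}. The proofs need neither the classification of finite
simple groups nor machine computation.

\section{Affine actions and their characters} \label{sec:affine}

Throughout, $\FF=\FF_p$, all vector spaces and affine spaces over $\FF$ are
finite, and $\nu$ is the $p$-adic valuation. For a finite group $T$ acting on a
finite set $\Omega$, with point stabilisers $T_\om$, we put
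$$e(T,\Omega)=\{\,\nu(|T:T_\om|\,\psi(1))\mid \om\in\Omega,\
  \psi\in\Irr(T_\om)\,\}.$$
For product actions we have
$e(T\times T',\Omega\times\Omega')=e(T,\Omega)+e(T',\Omega')$, the set of all
sums.

Suppose that $\Omega$ is an affine space over $\FF$ on which $T$ acts by affine
maps. Then $T$ acts on the additive group $A$ of affine functions
$\Omega\to\FF$ by $({}^ga)(\om)=a(g^{-1}\om)$, and we set
$$G(T,\Omega)=A\rtimes T.$$
The constant functions form a central subgroup $Z$ of order $p$, which we
identify with~$\FF$. Fix $1\ne\la\in\Irr(Z)$. For $\om\in\Omega$ and
$\psi\in\Irr(T_\om)$, let $\chi_{\om,\psi}$ be the character of $G(T,\Omega)$
induced from the character $ag\mapsto\la(a(\om))\psi(g)$ of $AT_\om$.

\begin{lem}   \label{lem:little}
 Let $G=G(T,\Omega)$.
 \begin{enumerate}
  \item[\rm(a)] The map $(\om,\psi)\mapsto\chi_{\om,\psi}$ induces a bijection
   from the $T$-orbits of pairs $(\om,\psi)$ onto $\Irr(G|\la)$. In particular,
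   $\{\nu(\chi(1))\mid\chi\in\Irr(G|\la)\}=e(T,\Omega)$.
  \item[\rm(b)] If $S\in\Syl_p(T)$, then $G(S,\Omega)\in\Syl_p(G)$.
  \item[\rm(c)] If the kernel of $T$ on $\Omega$ is a $p$-group, then
   $O_{p'}(G)=1$.
 \end{enumerate}
\end{lem}

\begin{proof}
The characters $a\mapsto\la(a(\om))$ of $A$, for $\om\in\Omega$, are distinct
and lie over $\la$. As $|A:Z|=|\Omega|$, they are all the characters of $A$
over $\la$. So (a) is the usual description of the characters of a semidirect
product with abelian kernel \cite[8.2, Prop.~25]{Se}. Part~(b) is clear.
Finally, $O_{p'}(G)$ centralises $A$, so it embeds into the kernel of $T$
on~$\Omega$.
\end{proof}

A solvable group $G$ with $O_{p'}(G)=1$ has a single $p$-block
\cite[Thm.~10.20]{Na}, and the height of $\chi\in\Irr(G)$ is then
$\nu(\chi(1))$. Our task is therefore to construct affine actions with
prescribed stabilisers. This is much easier if linearity is not required.

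Let $\Gamma$ be a finite group and $X$ an $\FF\Gamma$-module. A
\emph{$\Gamma$-system over $X$} is a triple $(M,\bbA,d)$ of the following kind.
Here $M$ is an $\FF\Gamma$-module, and $\bbA$ is an affine space with an affine
action of $\Gamma$, with module of translations $U$, say. Further,
$d:X\to\Hom_\FF(M,U)$, $v\mapsto d_v$, is any map of sets such that
$$d_{\gamma v}(\gamma m)=\gamma\, d_v(m)\qquad
  \text{for all }\gamma\in\Gamma,\ v\in X,\ m\in M.$$
The semidirect product $M\Gamma$ then acts on $\Omega=X\times\bbA$ by
$$m(v,u)=(v,u+d_v(m)),\qquad \gamma(v,u)=(\gamma v,\gamma u).$$
This action is affine if $d$ is an affine map.

The next result is an equivariant form of the familiar device of replacing a
polynomial by a larger linear system, as used by Higman \cite{Hi} and Valiant
\cite{Va}.

\begin{thm}   \label{thm:lin}
 Let $(M,\bbA,d)$ be a $\Gamma$-system over $X$ with $M$ projective. Then there
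 are an $\FF\Gamma$-module $W$ and a $\Gamma$-system
 $(\tM,\bbA\times W,\tilde d)$ over $X$, with $\tM=M\oplus W$ and $\tilde d$
 affine, having the following properties. Regard $\Omega=X\times\bbA$ as the
 subset $X\times\bbA\times\{0\}$ of $\tO=X\times\bbA\times W$.
 \begin{enumerate}
  \item[\rm(a)] Every $\tM$-orbit on $\tO$ meets $\Omega$.
  \item[\rm(b)] For each $v\in X$ there is an injective
   $\FF\Gamma_v$-homomorphism $\iota_v:M\to\tM$ such that, for all
   $\om=(v,u)\in\Omega$, we have
   $\{\tilde m\in\tM\mid\tilde m\om\in\Omega\}=\iota_v(M)$ and
   $\iota_v(m)\om=m\om$ for $m\in M$.
  \item[\rm(c)] For $\Delta\le\Gamma$ and $\om=(v,u)\in\Omega$, the map
   $m\gamma\mapsto\iota_v(m)\gamma$ is an isomorphism
   $(M\Delta)_\om\to(\tM\Delta)_\om$. In particular,
   $|\tM\Delta:(\tM\Delta)_\om|=|W|\,|M\Delta:(M\Delta)_\om|$.
 \end{enumerate}
\end{thm}

\begin{proof}
Let $l=(p-1)\dim X$. For $v\in X$ put
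$$\hat v=(1,v,v^{\otimes2},\ldots,v^{\otimes l})\in
  \hat X:=\bigoplus_{i=0}^lX^{\otimes i}.$$
Every function $X\to\FF$ is a polynomial of degree at most $l$, so it is of the
form $v\mapsto f(\hat v)$ for a linear form $f$ on $\hat X$. Hence the vectors
$\hat v$ are linearly independent.

Set $\tM=\hat X\otimes M=M\oplus W$, where
$W=\bigoplus_{i=1}^lX^{\otimes i}\otimes M$. The submodule
$\bigoplus_{v\in X}\hat v\otimes M$ of $\tM$ is the tensor product of a
permutation module with $M$. It is therefore projective, hence injective, and
so it is a direct summand of $\tM$. On this submodule the rule
$\hat v\otimes m\mapsto d_v(m)$ defines an $\FF\Gamma$-homomorphism to $U$.
Extend it to an $\FF\Gamma$-homomorphism $\varphi:\tM\to U$.

For $\tilde m=(m_0,\ldots,m_l)\in\tM$, with $m_i\in X^{\otimes i}\otimes M$,
define
$$\tilde d_v(\tilde m)=\big(\varphi(\tilde m),\
  (m_i-v\otimes m_{i-1})_{1\le i\le l}\big)\in U\oplus W.$$
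This is linear in $\tilde m$, affine in $v$, and equivariant. For fixed $v$,
its second component is a surjection $\tM\to W$ with kernel $\hat v\otimes M$.
This gives (a), and also (b) with $\iota_v(m)=\hat v\otimes m$. An element
$\tilde m\gamma$ fixing $\om$ has $\gamma\in\Gamma_v$, and $\gamma$ preserves
$\Omega$, so (c) follows from~(b).
\end{proof}

\section{Heights over a central character and Theorem~B} \label{sec:heights}

\subsection{The smallest height}

We begin with the one relation that always holds. For $m=0$ it contains a
theorem of Murai \cite[Thm.~4.4]{Mu}, in the case of a central subgroup. We
claim no novelty for it, and include the short proof for completeness.

\begin{prop}   \label{prop:min}
 Let $B$ be a $p$-block of a finite group $G$ with defect group $D$, let $Z$ be
 a central $p$-subgroup of $G$ and $\la\in\Irr(Z)$. If $p^m$ is the smallest
 degree in $\Irr(D|\la)$, then $m$ is the smallest height in $\Irr(B|\la)$.
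\end{prop}

\begin{proof}
Extend $\nu$ to the algebraic numbers. The block idempotent of $B$ has
coefficients $a_g=|G|^{-1}\sum_{\chi\in\Irr(B)}\chi(1)\chi(g^{-1})$, and these
vanish for $p$-singular $g$. Choose $y$ in a defect class of $B$ with
$D\in\Syl_p(C_G(y))$ (see \cite[Ch.~3 and~4]{Na}). Thus $y$ is $p$-regular,
$\nu(a_y)=0$, and $\nu(|G:C_G(y)|\chi(y)/\chi(1))=0$ for $\chi\in\Irr(B)$.
The last equation says that $\chi$ has height $\nu(\chi(y))$.

Write $\chi_{D\times\langle y\rangle}
=\sum_{\theta\in\Irr(D)}\theta\times\xi_{\chi,\theta}$, where each
$\xi_{\chi,\theta}$ is zero or a character of $\langle y\rangle$. It is zero
unless $\chi$ and $\theta$ lie over the same character of $Z$. So for
$\chi\in\Irr(B|\la)$ we get $\nu(\chi(y))\ge m$. On the other hand, for
$\theta\in\Irr(D|\la)$ of degree $p^m$,
$$\sum_{\chi\in\Irr(B|\la)}\chi(1)\,\xi_{\chi,\theta}(y^{-1})
  =|G:D|\sum_{u\in D}\theta(u)a_{yu}=|G:D|\,p^m a_y.$$
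Hence some $\chi\in\Irr(B|\la)$ has height at most $m$.
\end{proof}

\subsection{The basic action}   \label{subsec:basic}

Fix $k\ge1$ and put $r=p^k$ and $c=2r-k$. Choose a prime power
$q\equiv1\pmod r$. Let $\Gamma=L\rtimes R$ be the Frobenius group in which $L$
is the additive group of $\FF_q$ and $R=\langle\rho\rangle\le\FF_q^\times$ has
order $r$. Let $V$ be the permutation module $\FF[\Gamma/R]$, with standard
basis $V^\circ$. Then $V$ is faithful, and the stabiliser in $\Gamma$ of any
element of $V^\circ$ is conjugate to $R$. The group $R$ fixes one element of
$V^\circ$ and acts freely on the other $q-1$.

We view the group algebra $J=\FF R$ as an $\FF\Gamma$-module through
$\Gamma/L\cong R$. It is projective because $L$ is a $p'$-group. Let
$\varepsilon:J\to\FF$ be the augmentation, $x=\rho-1$ and $s=\sum_{g\in R}g$.
Multiplication by $x$ on $J$ has image $\ker\varepsilon$ and kernel $\FF s$.
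All elements outside $\ker\varepsilon$ are units.

Now let $X$ be any $\FF\Gamma$-module and $Y\subseteq X$ any $\Gamma$-invariant
subset. We define a $\Gamma$-system over $X$ by
$$M=J^{c+1},\qquad
  \bbA=\{(u_0,u_1,\ldots,u_c)\in J^{c+1}\mid\varepsilon(u_1)=1\},$$
$$d_v(m_0,\ldots,m_c)=\begin{cases}
  (m_0,\,xm_1,\,xm_2,\ldots,xm_c)& \text{if }v\in Y,\\
  (0,\,0,\,m_2,\ldots,m_c)& \text{if }v\notin Y.\end{cases}$$
Outside $Y$, the coordinate $u_1$ prevents the non-trivial $p$-elements of
$\Gamma$ from having fixed points. The coordinates $u_2,\ldots,u_c$ adjust the
orbit lengths, and $u_0$ will be needed in Section~\ref{sec:tables}. Let $W$,
$\tM$ and $\tO\supseteq\Omega$ be given by Theorem~\ref{thm:lin}. By the choice
of $c$ we may set
$$n_0:=r+c(r-1)+\dim W=(c-1)r+k+\dim W.$$

\begin{lem}   \label{lem:basic}
 Let $\Delta\in\{\Gamma,R\}$, $T=\tM\Delta$ and $\om=(v,u)\in\Omega$.
 \begin{enumerate}
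  \item[\rm(a)] If $v\notin Y$, then $T_\om$ is abelian and
   $\nu(|T:T_\om|)=n_0$.
  \item[\rm(b)] If $v\in Y$, then $T_\om$ maps onto $\Delta_v$ and
   $\nu(|T:T_\om|)=n_0+\nu(|\Delta:\Delta_v|)$. Moreover, $T_\om$ is abelian if
   $\Delta_v$ is cyclic, and $\cd(T_\om)=\{1,r\}$ if $\Delta_v=\Gamma$.
 \end{enumerate}
\end{lem}

\begin{proof}
By Theorem~\ref{thm:lin}(c) it suffices to determine $H=(M\Delta)_\om$ and its
index in $M\Delta$. Note that $L$ acts trivially on $M$ and on $\bbA$.

Let $v\notin Y$ and $m\gamma\in H$. Then $\gamma u_1=u_1$, and since $u_1$ is a
unit, $\gamma\in L$. Hence $H=\ker d_v\times(L\cap\Delta_v)$ is abelian. As
$d_v$ has rank $(c-1)r$, we get $\nu(|M\Delta:H|)=(c-1)r+k$.

Now let $v\in Y$. The image of $d_v$ is $J\times(\ker\varepsilon)^c$, of
dimension $r+c(r-1)$, and it contains $\gamma u-u$ for all $\gamma\in\Gamma$.
So $H$ maps onto $\Delta_v$, with kernel $C=\ker d_v=0\times(\FF s)^c$, and
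the index is as stated. The subgroup $C$ is central in $M\Gamma$, so $H$ is
abelian when $\Delta_v$ is cyclic.

Finally, if $\Delta_v=\Gamma$, then $L\unlhd H$, and $H/L$ is abelian, being a
central extension of $R$. Every non-trivial character of $L$ has inertia group
$C\times L$ in $H$, which is abelian of index $r$. Thus $\cd(H)=\{1,r\}$.
\end{proof}

\subsection{Prescribing heights and degrees}

\begin{proof}[Proof of Theorem~B]
Let $I$ be the disjoint union of $\cH\setminus\{0\}$ and $\cE\setminus\{0\}$,
and let $k_i$ be the integer corresponding to $i\in I$. Choose a vector space
$X_0$ and distinct elements $x_i\in X_0$ for $i\in I$.

For each $i\in I$, apply the construction of \ref{subsec:basic} with $k=k_i$ and
$X=X_0\oplus V$, where $\Gamma$ acts trivially on $X_0$, and with
$$Y=\begin{cases}\{x_i\}\times\{0\}& \text{if $i$ comes from }\cH,\\
  \{x_i\}\times V^\circ& \text{if $i$ comes from }\cE.\end{cases}$$
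We obtain a solvable group $T_i=\tM\Gamma$ with Sylow $p$-subgroup $S_i=\tM R$,
an integer $n_i=n_0$, and an affine action of $T_i$ on
$\tO=X_0\times\Omega_i$, where $\Omega_i=V\times\bbA\times W$. The action
preserves each fibre $\Omega_i(y)=\{y\}\times\Omega_i$, $y\in X_0$, and its
kernel lies in $\tM$. By Theorem~\ref{thm:lin}(a) and Lemma~\ref{lem:basic} we
have:
$$\begin{array}{l|cc}
  & e(T_i,\Omega_i(y))& e(S_i,\Omega_i(y))\\ \hline
  y\ne x_i& \{n_i\}& \{n_i\}\\
  y=x_i,\ i\text{ from }\cH& \{n_i,\,n_i+k_i\}& \{n_i\}\\
  y=x_i,\ i\text{ from }\cE& \{n_i\}& \{n_i,\,n_i+k_i\}
\end{array}$$

Let $T=\prod_iT_i$ act on $\Omega^*=X_0\times\prod_i\Omega_i$, each $T_i$ acting
on $X_0\times\Omega_i$ as above and fixing the other coordinates. These actions
commute since none of them changes the coordinate in $X_0$. The resulting action
is affine and its kernel is a $p$-group. On the fibre over $y\in X_0$ it is the
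product of the actions on the $\Omega_i(y)$. Put $S=\prod_iS_i$ and
$n'=\sum_in_i$. As the $x_i$ are distinct, the table gives
$$e(T,\Omega^*)=n'+\cH,\qquad e(S,\Omega^*)=n'+\cE.$$
By Lemma~\ref{lem:little}, the solvable group $G(T,\Omega^*)$ has no
non-trivial normal $p'$-subgroup and satisfies (a) and (b) with $n=n'$.

For $n>n'$, let $G$ be the central product over $Z$ of $G(T,\Omega^*)$ with an
extraspecial group of order $p^{1+2(n-n')}$. We still have $O_{p'}(G)=1$. All
degrees over $\la$, of the group and of its Sylow $p$-subgroup, are multiplied
by $p^{n-n'}$. The sets $\cd(G/Z)$ and $\cd(D/Z)$ do not depend on $n$, so the
last assertion holds for large~$n$.
\end{proof}

These groups are very large. For $p=2$ there is a small group in which constant
height does not force constant degree.

\begin{exmp}
Let $\langle a,b\rangle$ be dihedral of order~8, with involutions $a,b$ and
centre $Z$. Let $H=C_3\rtimes\langle a,b\rangle$, where $a$ inverts and $b$
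centralises $C_3$. Then $H/Z\cong\operatorname{GL}_2(2)\times\langle b\rangle$
acts on the $2\times2$ matrices over $\FF_2$: the first factor by left
multiplication, and $b$ by interchanging the columns. Let $A$ be the dual module
and $G=A\rtimes H$, a group of order~384 with a single 2-block. Let
$1\ne\la\in\Irr(Z)$.

The orbits of $H$ on matrices have lengths $1,3,6,6$. The stabilisers are $H$,
a dihedral group of order~8, and two groups of order~4. All characters in
$\Irr(H|\la)$ have degree~2, so the degrees in $\Irr(G|\la)$ are $2$ and $6$,
both of height~1. But $\langle a,b\rangle/Z$ has both a fixed point and a
regular orbit on matrices. So the Sylow 2-subgroup $A\langle a,b\rangle$ has
characters of degrees $2$ and $4$ over~$\la$.
\end{exmp}

\section{Character tables and Theorem~A} \label{sec:tables}

If all characters that are non-trivial on a central subgroup vanish outside a
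normal subgroup, one can alter the multiplication outside that normal subgroup
without changing the character table. This is how the two non-abelian groups of
order $p^3$ come to have the same table, and related arguments underlie the
examples in \cite{Da,Ma}. We need a situation in which this vanishing holds for
the group but fails for its Sylow subgroup.

\begin{prop}   \label{prop:sigma}
 For every prime $p$ there are a solvable group $N$ with $O_{p'}(N)=1$, a
 central subgroup $Z$ of order $p$, a subgroup $Q\in\Syl_p(N)$, an integer
 $n_0$, and an automorphism $\sigma$ of $N$ of order $p$ centralising $Z$ and
 stabilising $Q$, such that for all $1\ne\la\in\Irr(Z)$:
 \begin{enumerate}
  \item[\rm(a)] every $\chi\in\Irr(N|\la)$ has $\nu(\chi(1))=n_0$ and is moved
   by $\sigma$;
  \item[\rm(b)] every $\theta\in\Irr(Q|\la)$ either has degree $p^{n_0}$ and is
   moved by $\sigma$, or has degree $p^{n_0+1}$ and is fixed by $\sigma$. Both
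   cases occur.
 \end{enumerate}
\end{prop}

\begin{proof}
Apply \ref{subsec:basic} with $k=1$, $X=V$ and $Y=V^\circ$, and put
$$N=G(\tM\Gamma,\tO),\qquad Q=G(\tM R,\tO).$$
Then $Q\in\Syl_p(N)$ and $O_{p'}(N)=1$ by Lemma~\ref{lem:little}.

Let $\tau$ be the translation of $\tO$ which adds $s$ to the coordinate $u_0$.
It commutes with $\Gamma$, as $s$ is $\Gamma$-fixed. It also commutes with
$\tM$, which acts by translations on each fibre over $X$. So $\tau$ acts on the
group $A$ of affine functions, commuting with $\tM\Gamma$ and fixing $Z$. Let
$\kappa:\tM\Gamma\to\FF=Z$ be a homomorphism with kernel $\tM L$. Then
$$\sigma(a\,g)=\big({}^\tau a+\kappa(g)\big)\,g\qquad(a\in A,\ g\in\tM\Gamma)$$
defines an automorphism of $N$ of order $p$ which centralises $Z$ and
stabilises $Q$.

We treat $N$ and $Q$ together. Let $\Delta\in\{\Gamma,R\}$ and $T=\tM\Delta$.
By Lemma~\ref{lem:little} and Theorem~\ref{thm:lin}(a), every irreducible
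character of $G(T,\tO)$ over $\la$ is of the form $\chi=\chi_{\om,\psi}$ with
$\om=(v,u)\in\Omega$. For $v\in Y$ the group $\Delta_v$ has order $1$ or $p$,
so $\psi$ is always linear by Lemma~\ref{lem:basic}. We have
$T_{\tau\om}=T_\om$, and directly from the definitions
$$\chi\circ\sigma^{-1}=\chi_{\tau\om,\,\psi\mu^{-1}},\qquad
  \text{where }\mu=(\la\circ\kappa)|_{T_\om}.$$

First assume that $v\notin Y$. Then $\nu(\chi(1))=n_0$ by
Lemma~\ref{lem:basic}(a). Suppose that $\tau\om$ lies in the $T$-orbit of $\om$.
By Theorem~\ref{thm:lin}(b), we then have $m\gamma\om=\tau\om$ for some $m\in M$
and $\gamma\in\Delta_v$. The coordinate $u_1$ forces $\gamma\in L$. But then
$m\gamma$ does not change $u_0$, whereas $\tau$ does. This contradiction shows
that $\sigma$ moves $\chi$.

Now assume that $v\in Y$, and let $\tilde m=\iota_v(s,0,\ldots,0)$. Then
$\tau\om=\tilde m\om$. The element $\tilde m$ is fixed by $\Gamma_v$, so it
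centralises $T_\om\le\tM\Gamma_v$. Consequently
$\chi\circ\sigma^{-1}=\chi_{\om,\psi\mu^{-1}}$, and $\sigma$ fixes $\chi$ if and
only if $\mu=1$. As $T_\om$ maps onto $\Delta_v$, this happens if and only if
$\Delta_v=1$. By Lemma~\ref{lem:basic}(b), we have $\nu(\chi(1))=n_0+1$ when
$\Delta_v=1$, and $\nu(\chi(1))=n_0$ when $|\Delta_v|=p$. For $\Delta=\Gamma$
only the second case occurs, while for $\Delta=R$ both do.
\end{proof}

\begin{proof}[Proof of Theorem~A]
Keep the notation of Proposition~\ref{prop:sigma}. Let $N^*$ be the central
product over $Z$ of $2t$ copies of $N$ and an extraspecial group $E$ of order
$p^{1+2f}$, where $f$ will be chosen later. Let $Q^*\in\Syl_p(N^*)$ be the
product of $E$ and the copies of $Q$. The group $K=\FF^{2t}$ acts on $N^*$: its
$i$th basis vector acts as $\sigma$ on the $i$th copy of $N$ and trivially on
all other factors.

For $0\le j\le t$ define a bilinear map $\beta_j:K\times K\to\FF=Z$ by
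$$\beta_j(a,b)=\begin{cases}
  \sum_{i=1}^j(a_{2i-1}b_{2i}-a_{2i}b_{2i-1})& \text{if $p$ is odd},\\[2pt]
  \sum_{i=1}^j a_{2i-1}b_{2i}& \text{if }p=2.\end{cases}$$
Let $G_j$ be the set $N^*\times K$ with the multiplication
$$(g,a)(h,b)=\big(g\cdot{}^ah\cdot\beta_j(a,b),\ a+b\big).$$
This is a solvable group with normal subgroup $N^*$, on which $(1,a)$ induces
the automorphism $a$. The subset $P_j=Q^*\times K$ is a Sylow $p$-subgroup. We
have $O_{p'}(G_j)=O_{p'}(N^*)=1$, so $G_j$ has a single $p$-block. The groups
$G_j/Z$ and $P_j/Z$ do not depend on $j$, and their sets of character degrees do
not depend on $f$. Put
$$n=2t(n_0+1)+f,$$
and choose $f$ so large that $p^n$ divides none of these degrees.

We first compare the character tables. Let $1\ne\la\in\Irr(Z)$. The characters
in $\Irr(N^*|\la)$ are the products of $2t$ characters in $\Irr(N|\la)$ with
the unique character in $\Irr(E|\la)$. By Proposition~\ref{prop:sigma}(a), $K$
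permutes them freely. Hence $\Irr(G_j|\la)$ consists of the induced characters
$\chi^{G_j}$ with $\chi\in\Irr(N^*|\la)$, and all of these have height $n$. Such
a character vanishes outside $N^*$ and equals $\sum_{a\in K}{}^a\chi$ on $N^*$,
independently of $j$. The characters of $G_j/Z$ are independent of $j$ as well.

Thus the irreducible characters of all the $G_j$ are the same functions on the
set $N^*\times K$. Since irreducible characters separate conjugacy classes, the
classes are the same subsets, and the character tables coincide. If $p$ is odd,
then $\beta_j(ia,a)=0$ for all $a\in K$ and all integers $i$. So the powers of
any element $(g,a)$ are also independent of $j$.

We now turn to $P_j$. Let $\theta\in\Irr(Q^*|\la)$ have factors
$\theta_1,\ldots,\theta_{2t}\in\Irr(Q|\la)$, and let $I$ be the set of indices
$i$ for which $\sigma$ fixes $\theta_i$. By Proposition~\ref{prop:sigma}(b),
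every subset $I$ of $\{1,\ldots,2t\}$ occurs, and
$\theta(1)=p^{2tn_0+|I|+f}$. The stabiliser of $\theta$ in $K$ is the coordinate
subspace $K_I$ spanned by the basis vectors indexed by $I$. Hence
$$|K:K_I|\,\theta(1)=p^n.$$

The inertia group of $\theta$ in $P_j$ is the subset $Q^*\times K_I$. For $j=0$
it is a central product of $E$ and copies of $Q$ and $Q\langle\sigma\rangle$.
Each $\theta_i$ with $i\in I$ extends to $Q\langle\sigma\rangle$, so $\theta$
extends to this group. Take a representation affording an extension. For
arbitrary $j$, the same matrix-valued function is a projective representation of
the inertia group in $P_j$, associated with $\theta$, with factor set
$(\la\circ\beta_j)^{-1}$.

By Clifford theory (see \cite[Ch.~11]{Is}), the characters in $\Irr(P_j|\theta)$
therefore correspond bijectively to the simple modules of the twisted group
algebra of $K_I$ with factor set $\la\circ\beta_j$. A module of dimension $m$
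gives a character of degree $p^nm$. The alternating form
$\beta_j(a,b)-\beta_j(b,a)$ on $K_I$ has rank $2r_j(I)$, where
$$r_j(I)=\big|\{\,1\le i\le j\mid 2i-1\in I\text{ and }2i\in I\,\}\big|.$$
So this algebra has $p^{|I|-2r_j(I)}$ simple modules, all of dimension
$p^{r_j(I)}$. We conclude that $\Irr(P_j|\theta)$ consists of
$p^{|I|-2r_j(I)}$ characters of degree $p^{n+r_j(I)}$.

As $I$ varies, $r_j(I)$ takes exactly the values $0,\ldots,j$. Hence
$$\cd(P_j)=\cd(P_0/Z)\cup\{p^n,p^{n+1},\ldots,p^{n+j}\},$$
and all elements of $\cd(P_0/Z)$ are less than $p^n$. Finally, the orbits of
$P_j$ on $\Irr(Q^*|\la)$ do not depend on $j$. We have $r_j(I)\ge r_{j-1}(I)$
for all $I$, with strict inequality for $I=\{1,\ldots,2t\}$. Therefore
$k(P_j)<k(P_{j-1})$ for $1\le j\le t$.
\end{proof}

\end{document}
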